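# A short proof of Bavula's theorem on nilpotent simple derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bavula proved that a differentiably simple Noetherian commutative ring of characteristic $p$ has a distinguished nilpotent simple derivation, unique up to ring automorphisms. We derive his theorem in full from one elementary lemma, which says that a truncated Taylor expansion is a ring isomorphism. The same lemma proves the Harper–Yuan structure theorem on which his result rests. It also gives a closed formula for his recursively constructed iterative descent.

## 1. Statements and background

Throughout, $p$ is any prime and rings are nonzero commutative $\mathbb F_p$-algebras. Derivations are not assumed to be linear over any larger field.

An ideal is *differential* if every derivation preserves it. A ring $R$ is *differentiably simple* if $0$ and $R$ are its only differential ideals. (Bavula assumes only that $p$ is nilpotent in $R$. Then $pR$ is a proper differential ideal, so $p=0$.) A derivation $\delta$ is *simple* if $0$ and $R$ are the only $\delta$-stable ideals.

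Let $(R,\mathfrak m)$ be local. A *coefficient field* is a subfield $L$ with $R=L\oplus\mathfrak m$. We write $\operatorname{nsder}(R)$ for the set of nilpotent simple derivations $\delta$ such that $1\in\delta^{p^j}(\mathfrak m)$ whenever $\delta^{p^j}\ne0$.

For $n\ge0$ and a ring $S$, put $q=p^n$ and
$$\Gamma_n(S)=S[t_0,\dots,t_{n-1}]/(t_0^p,\dots,t_{n-1}^p).$$
For a tuple $x=(x_0,\dots,x_{n-1})$ with $x_j^p=0$, and an integer $0\le i<q$ with base-$p$ digits $i_0,\dots,i_{n-1}$, put
$$x^{[i]}=\prod_{j}\frac{x_j^{i_j}}{i_j!}.$$
Put $x^{[i]}=0$ for all other integers $i$.

A *coordinate system* of $R$ is a pair $(L,x)$, consisting of a subfield and such a tuple, for which the $L$-algebra map $\Gamma_n(L)\to R$, $t_j\mapsto x_j$, is bijective.

An *iterative $\delta$-descent* of length $q$ is a sequence $e_0=1,e_1,\dots,e_{q-1}$ such that
$$\delta(e_i)=e_{i-1},\qquad e_ie_m=\binom{i+m}{i}e_{i+m}\qquad(0\le i,m<q),$$
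where terms with index out of range are $0$.

The main theorem is the following. It collects [1, Theorems 1.1, 4.1, 4.2, Corollary 4.3, Proposition 4.4].

**Theorem 1.** *Let $R$ be a differentiably simple Noetherian ring. Then $R$ is local. Let $\mathfrak m$ be its maximal ideal, $k=R/\mathfrak m$, $n=\dim_k\mathfrak m/\mathfrak m^2$ and $q=p^n$.*

**(a)** *$R\cong\Gamma_n(k)$, and every coefficient field belongs to a coordinate system.*

**(b)** *The rule*
$$(L,x)\longmapsto\delta_{L,x}=\sum_{j=0}^{n-1}x^{[p^j-1]}\frac{\partial}{\partial x_j}\in\operatorname{Der}_L(R)$$
*is a bijection from the set of coordinate systems onto $\operatorname{nsder}(R)$. The derivation $\delta=\delta_{L,x}$ has kernel $L\cong k$, and $(x^{[i]})_{0\le i<q}$ is its unique iterative descent of length $q$.*

**(c)** *For this $\delta$ we have $\delta^{q-1}\ne0=\delta^q$. The map $\phi=\sum_{i<q}(-1)^ix^{[i]}\delta^i$ is the projection of $R=L\oplus\mathfrak m$ onto $L$, and*
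$$\operatorname{Der}_L(R)=\bigoplus_{j=0}^{n-1}R\,\delta^{p^j}.$$

**(d)** *$\operatorname{Aut}(R)$ acts transitively on $\operatorname{nsder}(R)$ by conjugation, with stabilizers isomorphic to $\operatorname{Aut}(k)$. Thus $\operatorname{nsder}(R)\simeq\operatorname{Aut}(R)/\operatorname{Aut}(k)$. For each coefficient field $L$, the group $\operatorname{Aut}_L(R)$ acts simply transitively on the nonempty set $\{\delta\in\operatorname{nsder}(R):\delta(L)=0\}$.*

Bavula also constructs the descent explicitly, over an arbitrary ring [1, Theorem 3.8]. He calls this the key and most difficult result of his paper. We do not need it for Theorem 1, but we recover it, with a closed formula added.

**Theorem 2.** *Let $\delta$ be a derivation of a ring $A$, with kernel $C$. Let $n\ge1$, and let $y_0,\dots,y_{n-1}\in A$ satisfy $y_j^p=0$ and $\delta^{p^j}(y_j)=1$.*

**(a)** *The elements*
$$e_i=(-1)^n\,\delta^{\,q-1-i}\big((y_0y_1\cdots y_{n-1})^{p-1}\big)\qquad(0\le i<q)\tag{1}$$
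*form an iterative $\delta$-descent and a $C$-basis of $\ker\delta^q$.*

**(b)** *We have $e_i=x^{[i]}$, where $x$ is given by Bavula's recursion*
$$x_0=y_0,\qquad x_{j+1}=\delta^{p^j-1}\big(x^{[p^j-1]}\phi_j(y_{j+1})\big),\qquad \phi_j=\sum_{s=0}^{p-1}(-1)^s\frac{x_j^s}{s!}\delta^{sp^j}.$$

**(c)** *The iterative $\delta$-descents $(f_i)$ of length $q$ correspond bijectively to the tuples $\lambda\in C^n$ with all $\lambda_j^p=0$. Here $\lambda_j$ is the coefficient of $e_0$ in $f_{p^j}$. In particular, the descent is unique if $C$ is reduced.*

For $\delta\in\operatorname{nsder}(R)$, any elements $y_j\in\mathfrak m$ with $\delta^{p^j}(y_j)=1$ can be used in (1).

### Previous proofs

Theorem 1(a) is due to Harper [3] and Yuan [11]. Shorter proofs were given by Maloo [7], by Bavula [1], and by del Buey de Andrés, Sulca and Villamayor [2, Theorem 2.4]. Bavula first corrects a derivation so that its $p$-th power vanishes, using a computation with idempotent operators. He then applies [8, Theorem 27.3]. The proof in [2] starts from a coefficient field, lifts derivations to a polynomial ring, and studies the derivatives of the ideal of relations.

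For the rest of Theorem 1, the only proof I know in full generality is Bavula's. It develops a structure theory of iterative sequences, verifies the recursion above by induction, and proves uniqueness by a further induction.

A special case occurs in modular Lie theory. For $k$ algebraically closed and $p>2$, the normal form for $k$-linear derivations of $\Gamma_n(k)$ goes back to Premet [9, Theorem 2]; see also [10]. The most direct proof I know is that of Liu, Pei and Xia [6, Lemma 3.1]. In the nilpotent case they show that $\delta$ is a single Jordan block, and then construct the coordinates by successive integrations. They assume that $R=\Gamma_n(k)$ and that $\delta$ kills a coefficient field. In Theorem 1 both of these facts must be proved.

### What is new

The contributions are the proof and formula (1). The earlier proofs of the normal form build coordinates inside $R$, one at a time. We instead write down one map from $R$ to the model ring and check that it is bijective. The coefficient field, the coordinates and the descent then appear together, as inverse images.

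The case $n=1$ of the same lemma gives Theorem 1(a). So we need no existence theorem for coefficient fields, no correction or lifting of derivations, and no recursive construction. Beyond basic algebra, we use only Wilson's congruence $(p-1)!\equiv-1$ and Lucas's congruence $\binom ab\equiv\prod_j\binom{a_j}{b_j}\pmod p$, where $a_j,b_j$ are the base-$p$ digits.

The Taylor map itself is classical. It is a truncation of Keigher's homomorphism into the ring of Hurwitz series ([4]; see [5, Proposition 1.1]). Its use to split off a variable is analogous to Zariski's lemma in characteristic zero. The passage from $R$ to $S$ in Step 1 below is Yuan's argument (see [2, Proposition 2.9]). The routine checks in the model ring largely follow [1].

## 2. The Taylor isomorphism

The elements $t^{[i]}$, $0\le i<q$, form an $S$-basis of $\Gamma_n(S)$, and $t^{[p^j]}=t_j$. They multiply as divided powers:
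$$t^{[i]}t^{[m]}=\binom{i+m}{i}t^{[i+m]}\qquad(0\le i,m<q).\tag{2}$$
If the base-$p$ addition of $i$ and $m$ has no carry, this is Lucas's congruence. If it has a carry, the left side vanishes because $t_j^p=0$, and the binomial coefficient vanishes by Lucas's congruence. The second case includes $i+m\ge q$.

By (2) and Pascal's rule, the $S$-linear map
$$\partial:\ t^{[i]}\longmapsto t^{[i-1]}\qquad(0\le i<q)$$
is a derivation. Its values on the $t_j$ show that $\partial=\sum_jt^{[p^j-1]}\,\partial/\partial t_j$. Clearly $\ker\partial=S$, $\partial^{q-1}\ne0=\partial^q$, and $(t^{[i]})$ is an iterative $\partial$-descent.

**Lemma.** *Let $D$ be a derivation of a ring $A$, and let $y_0,\dots,y_{n-1}\in A$ satisfy $y_j^p=0$ and $D^{p^j}(y_j)=1$. Put $J=(y_0,\dots,y_{n-1})$ and $S=A/J$, and write $\bar a$ for the class of $a$ in $S$. Then*
$$T:A\longrightarrow\Gamma_n(S),\qquad T(a)=\sum_{i=0}^{q-1}\overline{D^i(a)}\;t^{[i]},$$
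*is a ring isomorphism. If $D^q=0$, then $TD=\partial T$.*

*Proof.* The Leibniz formula $D^r(ab)=\sum_i\binom riD^i(a)D^{r-i}(b)$ and (2) show that $T$ is a ring homomorphism. The last assertion is immediate from the definitions.

We have $\bar y_j=0$ and $D^{p^j}(y_j)=1$, and the higher derivatives of $y_j$ vanish. So $T(y_j)-t_j$ involves only the $t^{[i]}$ with $0<i<p^j$, and therefore
$$T(y_j)\equiv t_j\pmod{(t_0,\dots,t_{j-1})}.\tag{3}$$
Hence the $T(y_j)$ generate the ideal $I=(t_0,\dots,t_{n-1})$. Since also $T(a)\equiv\bar a\pmod I$, the map $T$ induces $S$-linear maps
$$T_m:J^m/J^{m+1}\longrightarrow I^m/I^{m+1}\qquad(m\ge0).$$

Let $\alpha$ range over the exponent vectors of total degree $m$ with all entries less than $p$. The monomials $y^\alpha$ span the source of $T_m$. Their images span the target, because the $T(y_j)$ generate $I$ and have $p$-th power zero. The target is free on the monomials $t^\alpha$, which are equally many.

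Any $N$ elements spanning $S^N$ form a basis, since their matrix has a one-sided inverse and hence unit determinant. Thus $T_m$ carries a spanning family to a basis, so it is bijective. As $I$ and $J$ are nilpotent, $T$ is bijective. ∎

Bijectivity does not require $D^q=0$. This is why no correction of derivations is needed in Step 1.

## 3. Proof of Theorem 1

**Step 1: part (a).** Let $\mathfrak m$ be a maximal ideal. Every derivation kills $p$-th powers, so the elements $a^p$, $a\in\mathfrak m$, generate a proper differential ideal. Hence they are all zero. It follows that $R$ is local and, being Noetherian, has finite length.

We show by induction on the length that $R$ is isomorphic to some $\Gamma_r(F)$ with $F$ a field. This is clear if $\mathfrak m=0$. Otherwise $\mathfrak m$ is not differential, so $D(y)$ is a unit for some derivation $D$ and some $y\in\mathfrak m$. Dividing $D$ by this unit, we may assume $D(y)=1$. The Lemma, applied to the single element $y$, gives
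$$R\cong S[t]/(t^p),\qquad S=R/yR.$$

Any derivation of $S[t]/(t^p)$ acts on $S$ by $s\mapsto\sum_{i<p}E_i(s)t^i$, where the $E_i$ are derivations of $S$. So a differential ideal $\mathfrak a$ of $S$ gives a differential ideal $\bigoplus_{i<p}\mathfrak a t^i$ of $S[t]/(t^p)$. Thus $S$ is differentiably simple. It has smaller length than $R$, which completes the induction. Comparing residue fields and embedding dimensions gives $F\cong k$ and $r=n$.

In particular, $\mathfrak m$ has generators $x_0,\dots,x_{n-1}$. For any coefficient field $L$, the map $\Gamma_n(L)\to R$, $t_j\mapsto x_j$, is onto, because $R=L+\mathfrak m$ and $\mathfrak m$ is nilpotent. Both rings have length $q$, so the map is bijective.

**Step 2: part (b).** A coordinate system identifies $(R,\delta_{L,x})$ with $(\Gamma_n(L),\partial)$. If a nonzero element has highest term $c\,t^{[i]}$, then $\partial^i$ sends it to the unit $c$. So $\partial$ is simple. (This also proves the converse in Harper's theorem: $\Gamma_n(L)$ is differentiably simple.) Moreover $\partial^{p^j}(t_j)=1$ for $j<n$, and $\partial^q=0$. Hence $\delta_{L,x}\in\operatorname{nsder}(R)$.

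Conversely, let $\delta\in\operatorname{nsder}(R)$, and let $r$ be least with $\delta^{p^r}=0$. For $j<r$ choose $y_j\in\mathfrak m$ with $\delta^{p^j}(y_j)=1$. By Step 1, $y_j^p=0$. The Lemma gives an isomorphism
$$T:(R,\delta)\xrightarrow{\ \sim\ }(\Gamma_r(S),\partial).$$
Every ideal $\mathfrak a$ of $S$ gives a $\partial$-stable ideal $\bigoplus_i\mathfrak a t^{[i]}$. Since $\delta$ is simple, $S$ is a field, and so $r=n$. Thus $\delta=\delta_{L,x}$ with $L=T^{-1}(S)$ and $x_j=T^{-1}(t_j)$.

By Section 2, $\delta=\delta_{L,x}$ has kernel $L$ and iterative descent $(x^{[i]})$. Let $(e_i)$ be any iterative $\delta$-descent of length $q$. For $i>0$, the power $e_i^s$ is a multiple of $e_{si}$, so $e_i$ is nilpotent and lies in $\mathfrak m$. If $e_{i-1}=x^{[i-1]}$, then
$$e_i-x^{[i]}\in\ker\delta\cap\mathfrak m=0.$$
So the descent is unique. In particular, $\delta$ determines both $L$ and the elements $x_j=x^{[p^j]}$, which proves injectivity.

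**Step 3: part (c).** The nilpotency index was noted in Section 2. The map $\phi$ is $L$-linear and fixes $1$. For $0<m<q$, equation (2) gives
$$\phi(x^{[m]})=\sum_i(-1)^i\binom mi x^{[m]}=0.$$
These $x^{[m]}$ span $\mathfrak m$ over $L$, so $\phi$ is the stated projection.

The $R$-module $\operatorname{Der}_L(R)$ is free on the $\partial/\partial x_j$. In this basis, the derivations $\delta^{p^i}$, $i<n$, have the matrix with entries $\delta^{p^i}(x_j)=x^{[p^j-p^i]}$. This matrix is unitriangular, so they also form a basis.

**Step 4: part (d).** For $\sigma\in\operatorname{Aut}(R)$ we have $\sigma\delta_{L,x}\sigma^{-1}=\delta_{\sigma L,\sigma x}$. By (b), $\sigma$ conjugates $\delta_{L,x}$ to $\delta_{L',x'}$ exactly when $\sigma L=L'$ and $\sigma x=x'$. By the definition of a coordinate system, each field isomorphism $L\to L'$ extends to exactly one such $\sigma$.

Since $L\cong k\cong L'$, the action is transitive. Taking $(L',x')=(L,x)$ identifies the stabilizer with $\operatorname{Aut}(L)\cong\operatorname{Aut}(k)$.

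Finally, no coefficient field properly contains another. So the members of $\operatorname{nsder}(R)$ that kill $L$ are exactly the $\delta_{L,x}$, and they exist by (a). Extending the identity of $L$ shows that exactly one element of $\operatorname{Aut}_L(R)$ conjugates $\delta_{L,x}$ to $\delta_{L,x'}$. ∎

## 4. Proof of Theorem 2

Since $\delta^q$ is a derivation, its kernel is a $\delta$-stable subring. It contains $C$, the $y_j$, and every descent of length $q$. We may therefore assume $\delta^q=0$.

By the Lemma, we may then identify $(A,\delta)$ with $(\Gamma_n(C),\partial)$. Congruence (3) becomes
$$y_j\equiv t_j\pmod{I_j},\qquad I_j=(t_0,\dots,t_{j-1}).$$
Put $w_j=(t_0\cdots t_{j-1})^{p-1}$. This element annihilates $I_j$, and it equals $(-1)^jt^{[p^j-1]}$ by Wilson's congruence.

**(a)** We have $w_jy_j^{p-1}=w_jt_j^{p-1}=w_{j+1}$. Starting from $w_0=1$, we obtain
$$(y_0\cdots y_{n-1})^{p-1}=w_n=(-1)^nt^{[q-1]}.$$
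So (1) says precisely that $e_i=t^{[i]}$.

**(b)** We check that $x=t$ satisfies the recursion. First, $y_0=t_0$. By (2) and Lucas's congruence,
$$\phi_j(t^{[i]})=\sum_{s<p}(-1)^s\binom{i}{sp^j}t^{[i]}=\sum_{s<p}(-1)^s\binom{i_j}{s}t^{[i]}.$$
This equals $t^{[i]}$ if the digit $i_j$ is zero, and equals $0$ otherwise. So $\phi_j$ is the substitution $t_j\mapsto0$, and $\phi_j(y_{j+1})\equiv t_{j+1}\pmod{I_j}$. Hence
$$t^{[p^j-1]}\phi_j(y_{j+1})=t^{[p^j-1]}t_{j+1}=t^{[p^{j+1}+p^j-1]},$$
which $\partial^{p^j-1}$ sends to $t_{j+1}$.

**(c)** Let $\varepsilon:\Gamma_n(C)\to C$ take the constant term. The coefficient of $t^{[v]}$ in an element $a$ is $\varepsilon(\partial^va)$.

Let $(f_i)$ be an iterative descent. By (2), the rule $t^{[i]}\mapsto\varepsilon(f_i)$ defines a $C$-algebra map $\Gamma_n(C)\to C$. So the elements $\lambda_j=\varepsilon(f_{p^j})$ satisfy $\lambda_j^p=0$, and $\varepsilon(f_i)=\lambda^{[i]}$. Since $\partial^vf_i=f_{i-v}$, we get
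$$f_i=\sum_{u+v=i}\lambda^{[u]}t^{[v]}.\tag{4}$$
Thus $\lambda$ determines $(f_i)$.

Conversely, given $\lambda\in C^n$ with all $\lambda_j^p=0$, define $f_i$ by (4) for $0\le i<q$. Then $f_0=1$, $\partial f_i=f_{i-1}$ and $\varepsilon(f_{p^j})=\lambda_j$. Identity (2) holds for $\lambda$ as well as for $t$, so Vandermonde's identity gives
$$f_if_m=\sum_{u+v=i+m}\ \sum_{a+b=i}\binom ua\binom vb\lambda^{[u]}t^{[v]}=\binom{i+m}{i}\sum_{u+v=i+m}\lambda^{[u]}t^{[v]}.$$
This is $\binom{i+m}{i}f_{i+m}$ if $i+m<q$. Otherwise it is $0$, because the binomial coefficient vanishes. So $(f_i)$ is an iterative descent. ∎

In [1], part (c) is stated relative to an arbitrary iterative descent $(e_i)$. That case is included. The rule $t^{[i]}\mapsto e_i$ defines a ring map $\Gamma_n(\mathbb F_p)\to A$. So the elements $y_j=e_{p^j}$ satisfy the hypotheses, $(-1)^n(y_0\cdots y_{n-1})^{p-1}=e_{q-1}$, and formula (1) returns $(e_i)$.
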